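# Paramodular invariants of $\mathrm{SO}_{2n+1}$ in conductor $\mathfrak p$: a short proof

Claude

*Autonomous unpublished manuscript*

*Abstract.* Lachaussée proved that an irreducible tempered representation of the split $p$-adic group $\mathrm{SO}_{2n+1}$ has conductor $\mathfrak p$ exactly when it has paramodular invariants and no hyperspecial invariants. The paramodular invariants then form a line, whose Atkin–Lehner sign is the root number. We deduce this theorem from a single Gindikin–Karpelevich computation. The only discrete series we need are the unramified twists of the Steinberg representation of $\mathrm{PGL}_2$, and the temperedness hypothesis can be dropped.

*Résumé.* Un seul calcul de Gindikin–Karpelevich suffit à retrouver le théorème de Lachaussée sur les représentations de conducteur $\mathfrak p$ de $\mathrm{SO}_{2n+1}$, et à l'étendre aux représentations non tempérées.

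## Introduction

### Conductor of a local representation

Let $F$ be a finite extension of $\mathbb Q_p$, with ring of integers $\mathcal O$, maximal ideal $\mathfrak p=\varpi\mathcal O$, and residue field of order $q$. The ramification of a character of $F^\times$ can be read on the unit filtration or on the Galois side, and class field theory says that the answers agree. Likewise, the conductor of a generic representation of $\mathrm{GL}_n(F)$ is the first level at which it has invariants under a certain sequence of compact open subgroups [JPSS].

Now let $G$ be the split group $\mathrm{SO}_{2n+1}(F)$, with $n\ge1$. An irreducible smooth representation $\pi$ of $G$ has a Langlands parameter $\varphi_\pi$ with values in $\mathrm{Sp}_{2n}(\mathbb C)\subset\mathrm{GL}_{2n}(\mathbb C)$ [Ar]. The *conductor* of $\pi$ is the Artin conductor of $\varphi_\pi$. Its *root number* $\varepsilon(\pi)$ is the epsilon factor of $\varphi_\pi$ at $1/2$, for an additive character of level $0$.

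### Gross's conjecture

Gross [Gr] defined paramodular subgroups $K(\mathfrak p^m)$ of $G$. He conjectured that a generic $\pi$ first acquires invariants at the level of its conductor, that these form a line, and that an Atkin–Lehner element acts on this line by $\varepsilon(\pi)$. The cases $n=1$ and $n=2$ are due to Casselman [C1] and to Roberts and Schmidt [RS], and Tsai [Ts] studied the supercuspidal case.

We write $K_0$ for the hyperspecial group $K(\mathcal O)$, $J^+$ for $K(\mathfrak p)$, and $J$ for the group obtained by adjoining the Atkin–Lehner element to $J^+$.

**Theorem A.** *Let $\pi$ be an irreducible smooth representation of $G$. The following are equivalent:*

1. *$\pi^{K_0}=0$ and $\pi^{J^+}\neq0$;*
2. *$\pi$ has conductor $\mathfrak p$.*

*When they hold, $\pi^{J^+}$ is a line, and the nontrivial element of $J/J^+$ acts on it by $\varepsilon(\pi)$.*

For tempered $\pi$, this is the main local theorem of Lachaussée's thesis [La], the first theorem of its introduction. The non-tempered case is left open there. The thesis goes on to a computer-assisted enumeration of automorphic representations. We do not reprove that enumeration, but Corollary 5.3 recovers the dimensions of local invariants that it uses.

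The proof in [La] turns on showing that no discrete series has $J^+$-invariants when $n\geq2$. It uses the Mœglin–Tadić description of Jacquet modules, a semisimplicity theorem for these modules, the spinor norm, a case analysis for $\mathrm{SO}_5$, and an induction on $n$.

More recently, Cheng [Ch1, Ch2] proved the vanishing, uniqueness and sign assertions of Gross's conjecture at every level, and reduced existence to the supercuspidal case. He also showed that a tempered representation with paramodular invariants is generic. These results rest on Rankin–Selberg integrals and the local Gross–Prasad theorem. None of the tools in the last two paragraphs is needed here.

### Structure of the proof

For each sign $\varepsilon$, an unramified principal series contains exactly one line of $J^+$-invariants with Atkin–Lehner sign $\varepsilon$. We ask whether this line survives in the Langlands quotient. A rank one integral shows that it does unless a Satake eigenvalue equals $-\varepsilon q^{-1/2}$. In that case the line lies in a smaller standard module, induced from a Steinberg representation of $\mathrm{SO}_3$. For the smaller module, a pole cancels the only possible zero, so the line survives in its Langlands quotient, which has conductor $\mathfrak p$.

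Sections 1 and 2 state the general facts that we quote. Section 3 describes $J$, Section 4 contains the computation, and Section 5 deduces the theorem.

The method is Casselman's [C2]. In the introduction of [La], Lachaussée suggests adapting it to obtain $2\Rightarrow1$ for non-tempered $\pi$. Our observation is that it proves the whole theorem. The phenomenon involved, a zero of the $c$-function in the positive chamber, is that of Macdonald's "exceptional case" [Ma]. Liu's almost unramified representations [Li] are an analogue for unitary groups.

## 1. Representations

### 1.1. Notation

Let $V$ have basis $e_1,\dots,e_n,v_0,e_{-n},\dots,e_{-1}$, and quadratic form $Q=X_0^2+\sum_{i=1}^n X_iX_{-i}$ in the corresponding coordinates. Put $G=\mathrm{SO}(V)$, and let $B=TU$ be its upper triangular Borel subgroup. A bar over a unipotent radical denotes the opposite one. Let $L_0$ be the lattice spanned by the basis and $K_0$ its stabiliser. The Iwahori subgroup $\mathcal I\subset K_0$ consists of the elements that are upper triangular modulo $\mathfrak p$.

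For $z\in(\mathbb C^\times)^n$, let $\chi_i$ be the unramified character of $F^\times$ with $\chi_i(\varpi)=z_i$. Set $\chi_z(b)=\prod_i\chi_i(b_i)$, where $b_1,\dots,b_n$ are the first diagonal entries of $b\in B$. Parabolic induction is normalised, and we write
$$I(z)=i_B^G\chi_z=\chi_1\times\dots\times\chi_n\rtimes 1 .$$
The Weyl group $W$ permutes and inverts the $z_i$. The positive roots $\beta$ are the long roots $x_i\pm x_j$ ($i<j$) and the short roots $x_i$. Accordingly we put $z^\beta=z_iz_j^{\pm1}$ or $z^\beta=z_i$.

Identify $ae_n+bv_0+ce_{-n}$ with the matrix $\left(\begin{smallmatrix}b&a\\c&-b\end{smallmatrix}\right)$. Conjugation then defines a homomorphism $\iota:\mathrm{GL}_2(F)\to G$, which identifies $\mathrm{PGL}_2(F)$ with the group $\mathrm{SO}_3(F)$ of $\langle e_n,v_0,e_{-n}\rangle$. If $\alpha$ is a character of $F^\times$ with $\alpha^2=1$, there is an exact sequence of representations of this group
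$$0\to\alpha\,\mathrm{St}\to\alpha|\cdot|^{1/2}\rtimes1\to\alpha\circ\det\to0.\tag{1}$$

### 1.2. Three classical facts

**(R1)** An irreducible representation with nonzero $\mathcal I$-invariants is a composition factor of some $I(z)$ [C2, Prop. 2.6]. The representation $I(z)$ has finite length, and its composition factors depend only on the orbit $Wz$ [BZ, §2].

**(R2)** Let $w\in W$ be represented in $K_0$, and suppose that $|z^\beta|<1$ for all $\beta>0$ with $w\beta<0$. Then
$$A_wf(g)=\int_{\bar U\cap w^{-1}Uw}f(\bar u w^{-1}g)\,d\bar u$$
converges absolutely and defines a $G$-map $I(z)\to I(wz)$. With the usual measures, $A_w=A_{s_l}\cdots A_{s_1}$ for any reduced expression $w=s_l\cdots s_1$ [C2, §3].

**(R3)** Let $P=MN$ be a standard parabolic subgroup. Let $\rho$ be an irreducible tempered representation of $M$, twisted by a positive character that is strictly dominant for $P$. For $\Phi\in i_P^G\rho$ and $\lambda$ in the smooth dual of $\rho$, the integral
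$$\int_{\bar N}\lambda(\Phi(\bar n))\,d\bar n$$
converges absolutely. If it is nonzero, then $\Phi$ has nonzero image in an irreducible quotient of $i_P^G\rho$.

This last fact is the description of the Langlands quotient as the image of the intertwining integral ([BW, XI.2], [Ko]). By linearity it also holds when $\rho$ is a finite direct sum of such representations.

## 2. Langlands parametrisation

Parameters are homomorphisms $W_F\times\mathrm{SU}(2)\to\mathrm{Sp}_{2n}(\mathbb C)$, and $U_d$ denotes the irreducible $d$-dimensional representation of $\mathrm{SU}(2)$. We use two properties of the correspondence [Ar], and only in Section 5.

**(L1)** The representations with parameter $\varphi$ are indexed by the characters of the component group of $\mathrm{Cent}(\varphi)/\{\pm1\}$.

**(L2)** Let $(m,\sigma,\varphi_\sigma)$ be either $(n,1,0)$ or $(n-1,\ \alpha\,\mathrm{St},\ \alpha\otimes U_2)$. If $|z_1|\le\dots\le|z_m|\le1$, then every irreducible quotient of $\chi_1\times\dots\times\chi_m\rtimes\sigma$ has parameter
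$$\varphi=\bigoplus_{i=1}^m(\chi_i\oplus\chi_i^{-1})\oplus\varphi_\sigma.\tag{2}$$

Property (L2) combines the correspondence for $\mathrm{PGL}_2$ with the rule by which non-discrete packets are built from discrete ones.

## 3. The paramodular group

The group $J$ is the stabiliser in $G$ of the lattice
$$L=\mathcal Oe_1+\dots+\mathcal Oe_n+\varpi L_0 .$$
The form $\varpi^{-1}Q$ is integral on $L$, and the radical of its reduction is spanned by $\varpi v_0$. The quotient of $L/\varpi L$ by this radical is a split quadratic space $\bar L$, with hyperbolic basis $(e_i,\varpi e_{-i})_{1\le i\le n}$.

The group $J^+$ is the inverse image in $J$ of $\mathrm{SO}(\bar L)$, the latter being defined by the Dickson invariant in characteristic $2$. In every characteristic, given a maximal totally singular subspace $\Lambda\subset\bar L$, an isometry $g$ lies in $\mathrm{SO}(\bar L)$ if and only if $\Lambda\cap g\Lambda$ has even codimension in $\Lambda$ [Tay, Ch. 11].

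The Atkin–Lehner element is $u=\iota\left(\begin{smallmatrix}0&1\\ \varpi&0\end{smallmatrix}\right)$. It exchanges $e_n$ and $\varpi e_{-n}$, negates $v_0$, and fixes the other basis vectors. Hence $u\in J\smallsetminus J^+$.

**Lemma 3.1.** *We have $\mathcal I\subset K_0\cap J\subset J^+$, $B\cap J\subset J^+$, and $G=BJ$.*

*Proof.* The group $\mathcal I$ preserves the subspace $L/\varpi L_0$ of $L_0/\varpi L_0$, so $\mathcal I\subset J$. In $\bar L$, the group $K_0\cap J$ preserves the image of $\varpi L_0$, and $B\cap J$ preserves the span of $e_1,\dots,e_n$. Both subspaces are maximal totally singular, so both groups lie in $J^+$.

The Iwasawa decomposition and the Bruhat decomposition modulo $\mathfrak p$ give $G=\bigcup_{w\in W}Bw\mathcal I$. Every $w$ has a representative in $J$, because $W$ is generated by the class of $u$ and the permutations of the indices $1,\dots,n$. ∎

This factorisation is found in [Ts] and [La], and the proof just given is essentially that of [Ch1, §4].

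To treat $K_0$ and $J$ together, let $\varepsilon\in\{0,1,-1\}$. For a smooth representation $\pi$ of $G$, put
$$\pi^{[0]}=\pi^{K_0},\qquad \pi^{[\pm1]}=\{v\in\pi^{J^+}: uv=\pm v\}.$$
Thus $\pi^{J^+}=\pi^{[1]}\oplus\pi^{[-1]}$. Each $\pi^{[\varepsilon]}$ is the eigenspace of a character $\kappa_\varepsilon$ of a compact group $K_\varepsilon$, where $K_{\pm1}=J$. In particular, the functor $\pi\mapsto\pi^{[\varepsilon]}$ is exact.

We have $G=BK_\varepsilon$, and $\kappa_\varepsilon$ is trivial on $B\cap K_\varepsilon$. Therefore $I(z)^{[\varepsilon]}$ is the line spanned by the function
$$f_z(bk)=(\delta_B^{1/2}\chi_z)(b)\,\kappa_\varepsilon(k)\qquad(b\in B,\ k\in K_\varepsilon).$$
Since $\kappa_\varepsilon$ is also trivial on $\mathcal I$, fact (R1) gives the following.

**Corollary 3.2.** *Exactly one composition factor $\pi_\varepsilon(z)$ of $I(z)$ satisfies $\pi_\varepsilon(z)^{[\varepsilon]}\ne0$. It depends only on $Wz$, and $\pi_\varepsilon(z)^{[\varepsilon]}$ is a line. Every irreducible $\pi$ with $\pi^{[\varepsilon]}\neq0$ is isomorphic to some $\pi_\varepsilon(z)$.*

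## 4. Representations with paramodular invariants

Fix $\varepsilon$. If $\varepsilon\neq0$, let $\alpha_\varepsilon$ be the unramified character with $\alpha_\varepsilon(\varpi)=-\varepsilon$, and put
$$a=-\varepsilon q^{-1/2}.$$
This is the value of $\alpha_\varepsilon|\cdot|^{1/2}$ at $\varpi$. Note that $a^2=q^{-1}$.

### 4.1. The Gindikin–Karpelevich formula

Define
$$c(y)=\frac{1-q^{-1}y}{1-y},\qquad d(y)=\begin{cases}c(y^2)&\text{if }\varepsilon=0,\\[4pt] \dfrac{(1-y/a)(1+ay)}{1-y^2}&\text{if }\varepsilon\ne0.\end{cases}$$
Put $c_\beta(z)=c(z^\beta)$ if $\beta$ is long, and $c_\beta(z)=d(z^\beta)$ if $\beta$ is short. The sign $\doteq$ means equality up to a nonzero constant times a Laurent monomial in $z$.

**Proposition 4.1.** *Let $P=MN$ be a standard parabolic subgroup, and suppose that $|z^\beta|<1$ for every root $\beta$ of $N$. Then $f_z$ is integrable on $\bar N$, and*
$$\int_{\bar N}f_z(\bar n)\,d\bar n\doteq\prod_{\beta\text{ root of }N}c_\beta(z).$$

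*Proof.* Since $I(wz)^{[\varepsilon]}$ is a line, we have $A_wf_z=\gamma_w(z)f_{wz}$ for a scalar $\gamma_w(z)$. Choose $w$ so that the positive roots it makes negative are the roots of $N$. The integral is then $A_wf_z(w)\doteq\gamma_w(z)$.

Take a reduced expression $w=s_l\cdots s_1$, with corresponding simple roots $\beta_k$. The roots of $N$ are the $s_1\cdots s_{k-1}\beta_k$ for $1\le k\le l$. By (R2), it therefore suffices to prove $\gamma_s\doteq c_\beta$ when $s$ is the reflection in a simple root $\beta$.

If $\beta=x_i-x_{i+1}$, pull $f_z$ back to $\mathrm{GL}_2(F)$ by the block embedding into the Levi subgroup $\mathrm{GL}_n(F)$, and put $y=z_i/z_{i+1}$. If $\beta=x_n$, pull it back by $\iota$, and put $y=z_n^2$. In both cases the resulting function $f$ is right invariant under the Iwahori subgroup of $\mathrm{GL}_2(F)$. With $s=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and $\mathrm{vol}(\mathcal O)=1$, we have
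$$\gamma_s(z)=\int_Ff\left(s\begin{pmatrix}1&\xi\\0&1\end{pmatrix}\right)d\xi .$$

For $\xi\in\mathcal O$, the integrand is $f(s)$. For $|\xi|=q^k>1$, it is $(y/q)^k$, because
$$s\begin{pmatrix}1&\xi\\0&1\end{pmatrix}=\begin{pmatrix}-\xi^{-1}&1\\0&\xi\end{pmatrix}\begin{pmatrix}1&0\\\xi^{-1}&1\end{pmatrix}.$$
The set $|\xi|=q^k$ has volume $q^k(1-q^{-1})$, so
$$\gamma_s(z)=f(s)+(1-q^{-1})\frac{y}{1-y}.$$

If $\beta$ is long or $\varepsilon=0$, then $s$ maps into $K_0\cap K_\varepsilon$. Hence $f(s)=1$ by Lemma 3.1, and $\gamma_s(z)=c(y)$.

Otherwise, $\iota(s)=\iota(\mathrm{diag}(\varpi,1))\,u$. Hence $f(s)=\varepsilon q^{-1/2}z_n=-az_n$, and
$$\gamma_s(z)=-az_n+(1-a^2)\frac{z_n^2}{1-z_n^2}=-az_n\,d(z_n).\qquad∎$$

### 4.2. Identification of $\pi_\varepsilon(z)$

**Definition 4.2.** The following terms are relative to $\varepsilon$.

- We call $z$ *old* if $|z_1|\le\dots\le|z_n|\le1$ and, when $\varepsilon\ne0$, no $z_i$ equals $a$. We then put $m=n$ and $S(z)=I(z)$.
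- We call $z$ *new* if $\varepsilon\neq0$, $z_n=a$ and $|z_1|\le\dots\le|z_{n-1}|\le1$. We then put $m=n-1$ and $S(z)=\chi_1\times\dots\times\chi_{n-1}\rtimes\alpha_\varepsilon\mathrm{St}$, which is a subrepresentation of $I(z)$ by (1).

By permuting and inverting coordinates, we see that every $W$-orbit contains an old or a new point.

**Proposition 4.3.** *If $z$ is old or new, then $\pi_\varepsilon(z)$ is a quotient of $S(z)$.*

*Proof.* We show that $f_z$ lies in $S(z)$ and has nonzero image in an irreducible quotient. That quotient is then $\pi_\varepsilon(z)$, by Corollary 3.2.

*Step 1: $f_z\in S(z)$.* We may assume that $z$ is new. Let $f'$ be the image of $f_z$ in
$$I(z)/S(z)=\chi_1\times\dots\times\chi_{n-1}\rtimes(\alpha_\varepsilon\circ\det).$$
The element $u$ lies both in $J$ and in the factor $\mathrm{SO}_3(F)$ of the Levi subgroup. Hence
$$\varepsilon f'(1)=f'(u)=\alpha_\varepsilon(-\varpi)f'(1)=-\varepsilon f'(1).$$
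So $f'(1)=0$, and $f'=0$ because $G=BJ$.

*Step 2: the integral to be computed.* Let $r$ be the number of indices $i\le m$ with $|z_i|<1$. Let $P=MN$ be the standard parabolic subgroup with
$$M=\mathrm{GL}_{n_1}(F)\times\dots\times\mathrm{GL}_{n_l}(F)\times\mathrm{SO}_{2(n-r)+1}(F),$$
whose linear blocks are the maximal runs of equal terms in $|z_1|,\dots,|z_r|$. Induction in stages gives $S(z)=i_P^G\rho$, where $\rho$ is a finite direct sum of irreducible tempered representations, twisted by a strictly dominant positive character.

The space of $\rho$ consists of functions on $M$, and averaging over $C=\mathcal I\cap M$ is a smooth linear form on it. Apply (R3) to this form. Then the function
$$\bar n\longmapsto\int_Cf_z(k\bar n)\,dk$$
is integrable on $\bar N$, and it suffices to show that its integral is nonzero.

*Step 3: deformation to the range of Proposition 4.1.* For $0<|t|\le1$, put $z(t)=(tz_1,\dots,tz_r,z_{r+1},\dots,z_n)$. Then $f_{z(t)}=t^hf_z$, where
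$$h(pk)=\mathrm{val}\,\det\big(p\mid\langle e_1,\dots,e_r\rangle\big)\qquad(p\in P,\ k\in K_\varepsilon).$$
The integer-valued function $h$ is left invariant under $C$. Therefore
$$\Psi(t):=\int_{\bar N}\int_Cf_{z(t)}(k\bar n)\,dk\,d\bar n=\int_{\bar N}t^{h(\bar n)}\int_Cf_z(k\bar n)\,dk\,d\bar n$$
is a Laurent series in $t$. It converges absolutely at $t=1$ by Step 2, and we must show that $\Psi(1)\neq0$.

The roots of $N$ are the following, where $i\le r$ and $j>i$: the $x_i$, the $x_i+x_j$, and those $x_i-x_j$ for which $j$ is outside the block of $i$. All of them satisfy $|z(t)^\beta|<1$, except possibly the roots $x_i-x_n$ when $z$ is new. For small $t$ there is no exception, so Proposition 4.1 applies to $z(t)$.

For such $t$ we may exchange the two integrals. The average over $C$ then disappears, since conjugation by $C$ preserves $d\bar n$ and $f_{z(t)}$ is right $C$-invariant. Thus, for small $t$, the series converges absolutely and
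$$\Psi(t)=b\,t^{\nu}\prod_{\beta\text{ root of }N}c_\beta(z(t))\tag{3}$$
for some $b\in\mathbb C^\times$ and $\nu\in\mathbb Z$.

A Laurent series that converges absolutely at $t=1$ and for all small $t\ne0$ is holomorphic on $0<|t|<1$ and continuous on $0<|t|\le1$. It therefore remains to check that the rational function in (3) has no zero or pole in $0<|t|\le1$. For then (3) persists at $t=1$ and gives $\Psi(1)\neq0$.

*Step 4: non-vanishing.* In the open unit disc, $c$ and $d$ have no poles, and their only zero is the zero of $d$ at $a$ when $\varepsilon\ne0$.

If $z$ is new, group the three roots $x_i-x_n$, $x_i+x_n$ and $x_i$, for each $i\le r$. With $y=tz_i$, they contribute
$$\begin{aligned}c(y/a)\,c(ay)\,d(y)&=\frac{1-ay}{1-y/a}\cdot\frac{1-q^{-1}ay}{1-ay}\cdot\frac{(1-y/a)(1+ay)}{1-y^2}\\[4pt]&=\frac{(1-q^{-1}ay)(1+ay)}{1-y^2},\end{aligned}$$
which has no zero or pole for $|y|<1$. Every other factor is a value of $c$ in the open unit disc. This settles the new case.

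If $z$ is old, this check is unnecessary, because Proposition 4.1 already applies at $t=1$. So (3) holds at $t=1$, and its factors are nonzero since no $z_i$ equals $a$. ∎

## 5. Conductor

### 5.1. Parameters of conductor $\mathcal O$ or $\mathfrak p$

We recall the following from [Ta, §4.1]. If $\chi$ is an unramified character, then $\chi\otimes U_d$ has Artin exponent $d-1$ and root number $(-\chi(\varpi))^{d-1}$. If $X$ is an irreducible ramified representation of $W_F$, it has no inertia invariants, so $X\otimes U_d$ has exponent at least $d\dim X$.

**Lemma 5.1.** *The parameters of conductor $\mathcal O$ are those of the form (2) with $m=n$. The parameters of conductor $\mathfrak p$ are those of the form (2) with $m=n-1$ and $\varphi_\sigma=\alpha_\varepsilon\otimes U_2$, where $\varepsilon=\pm1$; their root number is $\varepsilon$. Each of these parameters belongs to exactly one representation of $G$.*

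*Proof.* A parameter of exponent $0$ is a sum of unramified characters. A parameter of exponent $1$ has exactly one other irreducible summand, which is either a ramified character or $\alpha\otimes U_2$ with $\alpha$ unramified. The first case is excluded by $\det\varphi=1$. In the second, self-duality forces $\alpha^2=1$. So $\alpha=\alpha_\varepsilon$ for a sign $\varepsilon$, and the root number is $-\alpha_\varepsilon(\varpi)=\varepsilon$.

For either exponent, the $\mathrm{SU}(2)$-invariants form a nondegenerate subspace of dimension $2m$. Frobenius acts on it by a semisimple element of $\mathrm{Sp}_{2m}(\mathbb C)$. We may write its eigenvalues as $z_i^{\pm1}$ with $|z_1|\le\dots\le|z_m|\le1$, which gives (2).

The centraliser of this element is a product of general linear and symplectic groups, hence is connected. When $m=n-1$, the group $\mathrm{Cent}(\varphi)$ has one further factor $\{\pm1\}$, onto which the centre of $\mathrm{Sp}_{2n}(\mathbb C)$ projects. So $\mathrm{Cent}(\varphi)/\{\pm1\}$ is connected, and (L1) applies. ∎

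**Proposition 5.2.**

1. *If $z$ is old for $\varepsilon$, then $\pi_\varepsilon(z)\simeq\pi_0(z)$, and this representation has conductor $\mathcal O$.*
2. *If $z$ is new for $\varepsilon$, then $\pi_\varepsilon(z)$ has conductor $\mathfrak p$ and root number $\varepsilon$.*
3. *Every irreducible representation of conductor $\mathcal O$ or $\mathfrak p$ arises in one of these ways.*

*Proof.* By Proposition 4.3 and (L2), the parameter of $\pi_\varepsilon(z)$ is (2). Here $\varphi_\sigma=0$ if $z$ is old, and $\varphi_\sigma=\alpha_\varepsilon\otimes U_2$ if $z$ is new. A point that is old for $\varepsilon$ is also old for $0$, so in that case $\pi_\varepsilon(z)$ and $\pi_0(z)$ have the same parameter. All three assertions now follow from Lemma 5.1. ∎

### 5.2. Proof of Theorem A

Assume 1, and let $\varepsilon=\pm1$ be any sign with $\pi^{[\varepsilon]}\ne0$. By Corollary 3.2, $\pi^{[\varepsilon]}$ is a line and $\pi\simeq\pi_\varepsilon(z)$, where we may take $z$ old or new. If $z$ were old, then $\pi\simeq\pi_0(z)$ would have $K_0$-invariants. So $z$ is new, $\pi$ has conductor $\mathfrak p$, and $\varepsilon=\varepsilon(\pi)$.

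In particular, only one sign occurs. Thus $\pi^{J^+}=\pi^{[\varepsilon(\pi)]}$ is a line on which $u$ acts by $\varepsilon(\pi)$. This proves 2 and the last assertion.

Assume 2. By Proposition 5.2, $\pi\simeq\pi_\varepsilon(z)$ with $\varepsilon=\pm1$, so $\pi^{J^+}\ne0$. An irreducible representation with $K_0$-invariants is some $\pi_0(z')$ with $z'$ old, and therefore has conductor $\mathcal O$. Hence $\pi^{K_0}=0$. ∎

### 5.3. Dimensions of invariants

**Corollary 5.3.** *Let $\pi$ be irreducible and let $\varepsilon=\pm1$. Then $\pi^{[\varepsilon]}$ is a line in the following two cases, and is zero otherwise:*

- *$\pi$ has conductor $\mathcal O$, and $-\varepsilon q^{-1/2}$ is not a Frobenius eigenvalue of $\varphi_\pi$;*
- *$\pi$ has conductor $\mathfrak p$, and $\varepsilon(\pi)=\varepsilon$.*

*Proof.* By Theorem A and Proposition 5.2, only the case $\pi=\pi_0(z)$, with $z$ old for $0$, remains. The Frobenius eigenvalues are the $z_i^{\pm1}$. If none equals $-\varepsilon q^{-1/2}$, then $z$ is old for $\varepsilon$, and $\pi\simeq\pi_\varepsilon(z)$. Otherwise $Wz$ contains a new point, so $\pi_\varepsilon(z)$ has conductor $\mathfrak p$ and is not isomorphic to $\pi$. Then $\pi^{[\varepsilon]}=0$ by Corollary 3.2. ∎

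*Remark.* Suppose that $\pi$ is tempered, so that $\varphi_\pi$ is bounded. In conductor $\mathcal O$, the corollary gives $\dim\pi^{[1]}=\dim\pi^{[-1]}=1$.

In conductor $\mathfrak p$, we have $\pi\simeq\pi_\varepsilon(z)$ with $z$ new and $S(z)$ unitary, hence semisimple. All summands of $S(z)$ are isomorphic to $\pi$, by (L2) and Lemma 5.1, and $S(z)^{[\varepsilon]}$ is a line. Therefore
$$\pi\simeq\chi_1\times\dots\times\chi_{n-1}\rtimes\alpha_\varepsilon\mathrm{St},$$
which is the explicit description given in [La].
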